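# A Sharp Gravitational-Wave Test of Null Energy Condition Violation during Inflation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Primordial black holes (PBHs) seeded by a violation of the null energy condition (NEC) during inflation are accompanied by four gravitational wave (GW) backgrounds: primordial, scalar-induced, ringdown and merger. These have been proposed as a probe of the NEC on the basis of benchmark models. In this work, we replace the benchmarks by an optimal inequality. For every expansion history and every wavenumber, we prove that the vacuum tensor spectrum exceeds its initial de Sitter value by at most an explicit factor $\Phi(\Gamma)$, where $\Gamma$ is the accumulated growth of the Hubble parameter. Here $\Phi(1)=1$, $\Phi\simeq1.587\,\Gamma^2$ at large $\Gamma$, and a single sudden rise saturates the bound for every $\Gamma$. We also show that, for Gaussian perturbations, the other three backgrounds can be reproduced exactly without NEC violation. Unless the universe passes through a stiff era, a vacuum background above $\Omega_{\rm GW}h^2\simeq1.3\times10^{-16}$ requires NEC violation, and its amplitude fixes the minimum amount.

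## I. Introduction

Gravitational waves (GWs) give access to stages of inflation that the cosmic microwave background (CMB) does not resolve. Primordial black holes (PBHs) [1] probe the same stages, since their formation requires large curvature perturbations on small scales. Such perturbations are often attributed to an ultra-slow-roll phase [2], which respects the null energy condition (NEC).

Cai, Zhu and Piao [3] showed that PBHs can instead originate in a phase with $\dot H>0$ connecting two slow-roll stages [4]. They obtained the scalar-induced GWs (SIGWs), and identified the enhanced primordial GWs (PGWs) as a distinctive feature. Yu, Zhang and Cai [5] added the backgrounds from PBH ringdown [6] and binary mergers. From four numerical benchmarks, they concluded that the combined spectrum can probe NEC violation. The SIGW and merger frequencies have since been related in a model-independent way [7].

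Inferring NEC violation from data requires a converse statement, namely that no history with less violation produces the same signal. To our knowledge, the available statements concern restricted backgrounds. The link between a blue tensor tilt and $\dot H>0$ is standard in slow roll and for power laws [8]. Spectra are known for piecewise constant $\epsilon=-\dot H/H^2$ and have been compared with data [9, 10]. Pi, Sasaki and Zhang [11] proved that long-wavelength tensor modes are suppressed in double inflation with a break. For general backgrounds there are inverse-scattering methods [12], which need the spectrum at all wavenumbers, and bounds on Bogoliubov coefficients [13], which do not single out the sign of $\dot H$. Repeated transitions, resonances and interruptions of inflation therefore remain to be controlled.

In this work, we solve the converse problem for arbitrary expansion histories. We measure the violation by

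$$\ln\Gamma\equiv\int\max\left(\frac{\dot H}{H},\,0\right)dt ,\tag{1}$$

so that $\Gamma=1$ exactly when the NEC holds. As in Ref. [3], NEC here means the null convergence condition $\dot H\le0$. For a monotonic rise, $\Gamma$ is the ratio of the final and initial Hubble parameters. We find the largest tensor power compatible with each $\Gamma$ and apply it to the multi-component spectrum of Ref. [5].

In Sec. II, we review the scenario and identify which components are sensitive to the NEC. In Sec. III, we derive an exact expression for the PGW spectrum and state the bound, which is proved in Sec. IV. Sec. V gives the observational consequences, and Sec. VI contains our conclusions.

## II. PBHs and GWs with and without NEC violation

Refs. [3, 5] use the effective field theory (EFT) action

$$S=\int d^4x\sqrt{-g}\left[\frac{M_{\rm P}^2}{2}R+P(\phi,X)+\frac{F(\phi)}{2}\,\delta g^{00}R^{(3)}\right],\tag{2}$$

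where $X=\nabla_\mu\phi\nabla^\mu\phi$ and $P$ is quadratic in $X$. The background obeys $3M_{\rm P}^2H^2=-2\dot\phi^2P_X-P$ and $M_{\rm P}^2\dot H=\dot\phi^2P_X$. Tensor modes propagate as in general relativity. The curvature perturbation has the action [14]

$$S^{(2)}_\zeta=\int d\tau\,d^3x\;a^2Q_s\left[\zeta'^2-c_s^2(\partial\zeta)^2\right],\tag{3}$$

$$Q_s=\frac{2\dot\phi^4P_{XX}-M_{\rm P}^2\dot H}{H^2},\qquad c_s^2=\frac{M_{\rm P}^2}{Q_s}\left(\frac{\dot c_3}{a}-1\right),\qquad c_3=\frac aH\left(1+\frac{2F}{M_{\rm P}^2}\right).\tag{4}$$

A prime denotes $d/d\tau$, with $\tau$ the conformal time. The benchmarks have $Q_s>0$ and $c_s=1$.

Eq. (3) then depends on the background only through $a^2Q_s$. We combine this familiar fact [15] with the freedom of the EFT [16] to construct a partner of any such model. Choose any inflationary background $\tilde a(\tau)$ that obeys the NEC, and set $\tilde Q_s=a^2Q_s/\tilde a^2$. Identify $\phi$ with its cosmic time $t$, and take

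$$\tilde P=-M_{\rm P}^2\big(3\tilde H^2+2\dot{\tilde H}\big)+M_{\rm P}^2\dot{\tilde H}\,(X+1)+\tfrac14\big(\tilde H^2\tilde Q_s+M_{\rm P}^2\dot{\tilde H}\big)(X+1)^2,$$

$$\tilde F=\frac{M_{\rm P}^2}{2}\left[\frac{\tilde H}{\tilde a}\int\tilde a\left(1+\frac{\tilde Q_s}{M_{\rm P}^2}\right)dt-1\right].\tag{5}$$

Both background equations hold at $X=-1$, and Eq. (4) returns $\tilde Q_s$ and $c_s=1$. The partner thus has the same quadratic action (3), and the same $P_\zeta(k)$ for all modes that freeze during the interval considered.

For Gaussian $\zeta$, as assumed in Refs. [3, 5], $P_\zeta$ and the post-inflationary history determine the SIGWs and the PBH population. The SIGW, ringdown and merger spectra of the two models therefore coincide. At this level, even a joint detection of all three does not test the NEC. The test must come from the PGWs.

## III. PGWs from an arbitrary expansion history

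Each tensor polarization satisfies

$$\gamma''+2aH\gamma'+k^2\gamma=0,\qquad P_T=\frac{k^3}{\pi^2}|\gamma|^2 .\tag{6}$$

We take $H=H_1$ and the Bunch–Davies vacuum for $t\le t_1$. On $[t_1,t_2]$, we require only that $H$ be positive, continuous and piecewise $C^1$. It may rise and fall any number of times, and the expansion need not accelerate.

To read off the spectrum, we continue the background with $H=H_2\equiv H(t_2)$ and take the late-time limit $\gamma_\infty$. This is the usual amplitude for any mode that is frozen at $t_2$. We write $P_i=2H_i^2/(\pi^2M_{\rm P}^2)$.

Fix $k$, and introduce

$$\theta=\frac{k}{aH},\qquad x=\theta(t_2)+k(\tau_2-\tau).\tag{7}$$

The variable $x$ runs backward in time from $x=0$, and $\theta=x$ for $t\ge t_2$. With a subscript $x$ denoting $d/dx$, we have $\theta_x=1-\epsilon$ and $(\ln H)_x=(1-\theta_x)/\theta$. Hence

$$q(x)\equiv\int_0^x\frac{\max(\theta_x-1,0)}{\theta}\,dx\quad\text{satisfies}\quad q(\infty)=\ln\Gamma .\tag{8}$$

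Eq. (6) becomes $\gamma_{xx}-2\gamma_x/\theta+\gamma=0$. The combination $\alpha\gamma-\beta\gamma_x$ is conserved if

$$\alpha_x=-\beta,\qquad\beta_x=\alpha-\frac{2\beta}{\theta}.\tag{9}$$

We choose the real solution that equals $(j_0(x),j_1(x))$ for $t\ge t_2$, where $j_n$ are the spherical Bessel functions. The conserved quantity is then $\gamma_\infty$. For $t\le t_1$, the mode is $\gamma=(\pi^2P_1/k^3)^{1/2}(1-i\theta)e^{i\theta}$. Evaluating the conserved quantity there gives

$$\frac{P_T(k)}{P_1}=N(\theta)\Big|_{t\le t_1},\qquad N(\theta)\equiv\theta^2\alpha^2+(\alpha-\theta\beta)^2 .\tag{10}$$

Any function $U(\alpha,\beta,\theta)$ evolves as

$$U_x=\mathcal DU+(\theta_x-1)\,\partial_\theta U,\qquad\mathcal D\equiv\partial_\theta-\beta\,\partial_\alpha+\left(\alpha-\frac{2\beta}{\theta}\right)\partial_\beta ,\tag{11}$$

where $\mathcal D$ generates de Sitter evolution. In particular,

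$$\mathcal DN=0,\qquad\theta\,\partial_\theta\ln N=2+\frac2\theta\,\frac{u}{1+u^2},\qquad u\equiv\frac\beta\alpha-\frac1\theta ,\tag{12}$$

with $u/(1+u^2)$ understood as zero when $\alpha=0$.

It follows that $|(\ln H^2N)_x|\le|(\ln H)_x|/\theta$. Since $N=1$ for $t\ge t_2$, we obtain an estimate of the type studied in Ref. [13]:

$$\left|\ln\frac{P_T(k)}{P_2}\right|\le\frac1k\int a\,|\dot H|\,dt .\tag{13}$$

This controls the high-frequency plateau. It cannot test the NEC, because it treats both signs of $\dot H$ alike and deteriorates once the mode leaves the horizon.

To see what the optimal bound should be, let $H$ jump by a factor $\Gamma$, with $\theta=\xi$ just after the jump. Then $(\alpha,\beta)=(j_0(\xi),j_1(\xi))$ is continuous, and $\theta=\Gamma\xi$ just before the jump. Eq. (10) gives

$$\frac{P_T}{P_1}=\mathcal S(\Gamma,\xi)\equiv\left|1+(\Gamma-1)\left(1-e^{i\xi}\,\frac{\sin\xi}{\xi}\right)\right|^2 .\tag{14}$$

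At large $\Gamma$, this agrees with the $n_T\to2$ limit of the template of Ye, Zhu and Cai [9].

Our main result is that no history does better. **For every history in the class above and every $k$,**

$$\boxed{\;P_T(k)\le P_1\,\Phi(\Gamma),\qquad\Phi(\Gamma)\equiv\max_{\xi>0}\mathcal S(\Gamma,\xi),\;}\tag{15}$$

**and $\Phi(\Gamma)$ cannot be lowered for any $\Gamma\ge1$.** In particular, the NEC implies $P_T(k)\le P_1$ on all scales.

The maximum has a parametric form. Define

$$T(\sigma)=\frac{j_1(\sigma)}{j_0(\sigma)}=\frac1\sigma-\cot\sigma .$$

This function increases from $0$ to $\infty$ on $(0,\pi)$, because $T_\sigma=\sin^{-2}\sigma-\sigma^{-2}>0$. It equals $1$ at $\xi_0\simeq2.043$. We will show that

$$\Gamma=\frac{b}{\xi\,(b^2-1)},\qquad\Phi=\Gamma^2\left(1+\frac1{b^2}\right)\sin^2\xi,\qquad b\equiv T(\xi).\tag{16}$$

The first expression decreases from $\infty$ to $0$ on $(\xi_0,\pi)$, so it determines $\xi$ uniquely.

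Letting $\Gamma\to\infty$ gives $\max_\xi|1-e^{i\xi}j_0(\xi)|^2=2\sin^2\xi_0\simeq1.587$. The largest real part of $1-e^{i\xi}j_0(\xi)$ is $\max_\xi[1-j_0(2\xi)]\simeq1.217$. Eq. (14) therefore implies

$$1+1.217\,(\Gamma-1)\le\sqrt{\Phi(\Gamma)}\le1+1.260\,(\Gamma-1).\tag{17}$$

Thus the horizon-crossing estimate $P_T\le\Gamma^2P_1$ is a true bound only at $\Gamma=1$.

## IV. Maximal PGWs from a given NEC violation

We prove Eqs. (15) and (16) by the verification-function method of optimal control [17]. We construct one function for small $x$ and another for the remaining history, and then match them.

Fix $\Gamma$, and let $\xi$ and $b>1$ solve the first equation in (16). Define

$$\theta_c=\Gamma\xi,\qquad\nu=\frac{b^2-1}{b^2+1},\qquad s=\frac{2b}{b^2+1},\qquad\lambda=1+\nu .\tag{18}$$

These constants obey

$$s^2+\nu^2=1,\qquad\lambda=sb,\qquad b^2=\frac{1+\nu}{1-\nu},\qquad\frac1{\theta_c}=\frac{2\nu}{s}=b-\frac1b=\nu\left(b+\frac1b\right).\tag{19}$$

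Since $\theta_c\ge\xi>2$, we have $0<\nu<1/4$ and $b^2<5/3$. We also write

$$L=\alpha^2+\beta^2,\qquad W=\frac{(\beta-b\alpha)^2}{1+b^2},\qquad0\le W\le L .\tag{20}$$

We seek positive, locally Lipschitz functions that satisfy

$$(\ln U)_x\le2\lambda\,q_x\tag{21}$$

almost everywhere. By Eq. (11), it is sufficient that

$$\mathcal DU\le0,\qquad0\le\theta\,\partial_\theta\ln U\le2\lambda .\tag{22}$$

Our functions are maxima over families. At a point of differentiability, a maximum has the same derivative as any differentiable member that attains it, since their difference has a local minimum there. It is therefore enough to check Eq. (21) for one such member.

*The initial interval.* For small $x$, we have $0<\beta/\alpha<b$. The ratio cannot return to zero, where $\beta_x=\alpha>0$. Nor can it remain below $b$ forever. That would keep $\alpha$ positive, whereas $\theta\alpha$ is a sinusoid in $x$ for $t\le t_1$.

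Let $x_*$ be the first point at which $\beta/\alpha=b$. On $(0,x_*]$, write

$$(\alpha,\beta)=A\,\big(j_0(\sigma),j_1(\sigma)\big),\qquad0<\sigma\le\xi .$$

The ratio $T=T(\sigma)=\beta/\alpha$ satisfies $T_\sigma=1+T^2-2T/\sigma$ and $T_x=1+T^2-2T/\theta$. Together with $(\ln\alpha)_x=-T$, these give

$$\sigma_x=1+\frac{2T\delta}{T_\sigma},\qquad(\ln A)_x=\frac{2T^2\delta}{T_\sigma},\qquad\delta\equiv\frac1\sigma-\frac1\theta .\tag{23}$$

Consider $U_0=A^2\max\{1,(\theta/\sigma)^{2\lambda}\}$, which equals $1$ for small $x$. If $\theta\le\sigma$, then $\delta\le0$ and $A_x\le0$. If $\theta>\sigma$, then

$$\left(\ln A+\lambda\ln\frac\theta\sigma\right)_x=\lambda\,\frac{\theta_x-1}{\theta}+\frac{\delta}{T_\sigma}\left[2T^2-\lambda(1+T^2)\right].\tag{24}$$

The bracket is nonpositive, because $T\le b$ and $\lambda=2b^2/(1+b^2)$. Thus $U_0$ obeys Eq. (21). Integrating up to $x_*$ yields

$$\max(\theta,\xi)^{2\lambda}L\,\Big|_{x_*}\le\xi^{2\lambda}L_\xi\,e^{2\lambda q(x_*)},\qquad L_\xi\equiv j_0^2(\xi)+j_1^2(\xi).\tag{25}$$

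*The remaining history.* For $\Theta\ge2$, introduce the positive quadratic form

$$E_\Theta(\alpha,\beta)=\Theta^{2\lambda}\left(L+\frac{2sW}{\Theta-s}\right)=\frac{\Theta^{2\lambda}}{\Theta-s}\left[(\Theta+s\nu)\alpha^2-2s^2\alpha\beta+(\Theta-s\nu)\beta^2\right].\tag{26}$$

The first expression and $W\le L$ imply

$$0<2\lambda-\frac{2s\Theta}{\Theta^2-s^2}\le\Theta\,\partial_\Theta\ln E_\Theta\le2\lambda .\tag{27}$$

Differentiating the second expression with Eq. (9), at fixed $\Theta$, gives

$$(E_\Theta)_x=-\frac{2\Theta^{2\lambda}}{\Theta-s}\left\{\left[s\alpha+\left(\nu-\frac s\theta\right)\beta\right]^2+\left(\frac{2\Theta}{\theta}-1-\frac{s^2}{\theta^2}\right)\beta^2\right\}.\tag{28}$$

Adding $\partial_\Theta E_\Theta$ and setting $\Theta=\theta$, we find

$$\mathcal DE_\theta=\frac{2\theta^{2\lambda}W}{(\theta-s)^2}\left[2\nu\left(\theta-\frac{s^2}{\theta}\right)-s\right].\tag{29}$$

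This is nonpositive for $2\le\theta\le\theta_c=s/(2\nu)$.

To compare $E_{\theta_c}$ with $N$, set $K=b^2\theta_c^{2\nu}$. Using $1/\theta_c=b-1/b$, we have

$$KN(\theta_c)=\theta_c^{2\lambda}\left[L+(b^4-1)W\right].\tag{30}$$

Since $2s/(\theta_c-s)=4\nu/(1-2\nu)$, it follows that

$$1\le\frac{E_{\theta_c}}{KN(\theta_c)}\le\frac{1+2\nu}{(1-2\nu)\,b^4}=\frac{1-3\nu^2+2\nu^3}{1-3\nu^2-2\nu^3}<\frac{27}{25}.\tag{31}$$

Now let $\Theta=\min\{\max(\theta,2),\theta_c\}$, and define $U=\max\{U_1,U_2,U_3\}$ with

$$U_1=E_\Theta(\alpha,\beta),\qquad U_2=E_2(\alpha,0),\qquad U_3=K\max_{\eta\ge\max(\theta,\theta_c)}\left(\frac\theta\eta\right)^{2\lambda}N(\eta).\tag{32}$$

Here $N(\eta)$ is evaluated at the current $(\alpha,\beta)$. Because $\lambda>1$, the maximum over $\eta$ is attained in a locally bounded range, so $U$ is locally Lipschitz. We verify Eq. (21) for each way in which the maximum can be attained.

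(i) Suppose $U=U_1$ and $2\le\theta\le\theta_c$. Eqs. (27) and (29) give the conditions (22).

(ii) Suppose $U=U_1$ and $\theta<2$. Convexity in $\beta$ gives $\beta\,\partial_\beta E_2\ge U_1-U_2\ge0$. The derivative $(E_2)_x$ depends on $\theta$ only through the term $-(2/\theta)\beta\,\partial_\beta E_2$. It is therefore no larger than its value at $\theta=2$, which is nonpositive by Eq. (28).

(iii) Suppose $U=U_1$ and $\theta>\theta_c$. By Eq. (12), $\eta\,\partial_\eta\ln N(\eta)\ge3/2$ for $\eta\ge2$. Hence

$$E_{\theta_c}\ge U_3\ge KN(\theta)\ge(\theta/\theta_c)^{3/2}KN(\theta_c).$$

Eq. (31) then forces $\theta<1.08\,\theta_c$. Thus $\theta+s^2/\theta<2\theta_c$, and Eq. (28) gives $(U_1)_x\le0$.

(iv) Suppose $U=U_2$. By Eq. (27), $E_2(\alpha,0)\ge U_1\ge E_2(\alpha,\beta)$. Eq. (26) then implies $\alpha\beta\ge0$, so $(\alpha^2)_x=-2\alpha\beta\le0$ and $(U_2)_x\le0$.

(v) Suppose $U=U_3$, with maximizer $\eta=\theta_c\ge\theta$. Eqs. (31) and (27) give $U_3\le(\Theta/\theta_c)^{2\lambda}E_{\theta_c}\le U_1$. Thus $U_1$ also attains the maximum, and (i) or (ii) applies.

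(vi) Suppose $U=U_3$, with maximizer $\eta=\theta>\theta_c$. The member attaining the maximum is $KN(\theta)$. Maximality at the endpoint gives $\theta\,\partial_\theta\ln N\le2\lambda$, and Eq. (12) supplies the other conditions in (22).

(vii) Suppose $U=U_3$, with maximizer $\eta>\max(\theta,\theta_c)$. Put $u=\beta/\alpha-1/\eta$. By Eq. (12), stationarity in $\eta$ requires $\alpha\ne0$ and

$$\frac1\eta=\nu\left(u+\frac1u\right).\tag{33}$$

Since $0<1/\eta<1/\theta_c=\nu(b+1/b)$, we have $u>1/b$. At fixed $\eta$, Eq. (9) gives

$$\frac12\big[\ln N(\eta)\big]_x=\frac{1}{1+u^2}\left[-\frac1\eta+u\left(u+\frac1\eta\right)\left(\frac1\eta-\frac2\theta\right)\right].$$

Eq. (33) implies $u(u+1/\eta)=\lambda u^2+\nu$, and therefore

$$\frac12\Big[\ln\big(\theta^{2\lambda}N(\eta)\big)\Big]_x=\lambda\,\frac{\theta_x-1}{\theta}+\left(\frac1\theta-\frac1\eta\right)\frac{1-\nu-\lambda u^2}{1+u^2}.\tag{34}$$

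The last term is negative, because $\eta>\theta$ and $\lambda u^2>\lambda/b^2=1-\nu$.

These cases are exhaustive, so $U$ satisfies Eq. (21) along every history.

*Matching.* At $x_*$, we have $\beta=b\alpha$ and $W=0$, so $U_1=\Theta^{2\lambda}L$. Next,

$$(2-s\nu)\,b\ge(2-\nu)(1+\nu)\ge2s^2 ,$$

so Eq. (26) gives $U_2\le E_2(\alpha,\beta)=2^{2\lambda}L$. Finally, for $\eta\ge\theta_c$ we have $u=b-1/\eta\ge1/b$, and Eq. (12) gives

$$\eta\,\partial_\eta\ln\frac{N(\eta)}{\eta^{2\lambda}}=-\frac{2\lambda}{1+u^2}\left(u-\frac1b\right)\left(u-\frac{b^2-1}{2b}\right)\le0,\tag{35}$$

where we used $b^2<3$. With Eq. (30), this shows that $U_3\le\theta^{2\lambda}L$.

Since $\Theta\le\max(\theta,2)$ and $\xi>2$, all three members are bounded by the left side of Eq. (25). We now integrate Eq. (21) from $x_*$ to a point with $t\le t_1$ and $\theta\ge\theta_c$. There $U\ge KN(\theta)=KP_T/P_1$ and $q=\ln\Gamma$. Consequently,

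$$\frac{P_T}{P_1}\le\frac{(\Gamma\xi)^{2\lambda}L_\xi}{K}=\frac{\theta_c^2L_\xi}{b^2}=\Gamma^2\left(1+\frac1{b^2}\right)\sin^2\xi .\tag{36}$$

*Saturation.* By Eq. (30) with $W=0$, the right side of Eq. (36) is $N(\theta_c)$ evaluated at $(j_0(\xi),j_1(\xi))$. This is exactly $\mathcal S(\Gamma,\xi)$.

A jump at any position is a limit of monotonic rises with the same $\Gamma$. The coefficients of Eq. (9) remain bounded across the shrinking transition, so the spectra converge. Eq. (36) therefore bounds $\mathcal S$ at every position of the jump, and it is approached by admissible histories. This proves Eqs. (15) and (16), including optimality. ∎

An exactly de Sitter first stage is not essential. Suppose only that $|\epsilon|\le\epsilon_0<1$ before $t_1$. Then $P_T$ is the early-time limit of $2H^2N/(\pi^2M_{\rm P}^2)$. The bound $N\le\Phi$ still holds at $t_1$, since $N$ there depends only on the later history. Using $a|\dot H|\le\frac{\epsilon_0}{1-\epsilon_0}\frac{d(aH)}{dt}$ in the estimate preceding Eq. (13), we find that Eq. (15) changes by at most the factor

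$$\exp\left[\frac{\epsilon_0}{1-\epsilon_0}\,\frac{a(t_1)H_1}{k}\right].\tag{37}$$

If $t_1$ is the exit time of the CMB pivot scale, then $a(t_1)H_1/k<10^{-7}$ at nanohertz and higher frequencies.

## V. Multi-component GW background and the test of NEC violation

We first convert Eq. (15) to a present-day energy density. It is known that this conversion depends on the post-inflationary equation of state $w$ [18]. The following bound covers any time dependence with $w\le1/3$, or equivalently $a''\ge0$.

Take $t_2$ to be the end of inflation, and consider a mode frozen at that time. By Eq. (6), $|\gamma|^2+|\gamma'|^2/k^2$ never increases during expansion, so $|\gamma|\le|\gamma_\infty|$ afterward. The variable $v=a\gamma$ obeys $v''+k^2v=a''\gamma$. Hence $\mathcal E=(|v'|^2+k^2|v|^2)^{1/2}$ satisfies $\mathcal E'\le a''|\gamma_\infty|$, and

$$\mathcal E\le\left[a'+k\,a(t_2)\right]|\gamma_\infty|\le a'\left[1+\theta(t_2)\right]|\gamma_\infty| .$$

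Well inside the horizon, the fractional energy density is $k^3\mathcal E^2/(24\pi^2a'^2)$. For $\theta(t_2)\ll1$, this is at most $P_T/24$. Evaluating it in the radiation era and redshifting to the present gives

$$\Omega_{\rm PGW}(f)\le\Omega_{\rm NEC}\,\Phi(\Gamma),\qquad\Omega_{\rm NEC}h^2\equiv\frac{c_g\Omega_rh^2}{24}P_1\simeq1.3\times10^{-16}\,c_g\,\frac{r}{0.036}.\tag{38}$$

We used $\Omega_rh^2=4.2\times10^{-5}$ and $P_1\simeq rA_s$, with $A_s=2.1\times10^{-9}$ and $r<0.036$ [19]. Slow roll enters only through this calibration on CMB scales. The factor $c_g\le1$ accounts for changes in the number of relativistic species. For a standard thermal history, $c_g\simeq0.39$ in the interferometer bands, so $\Omega_{\rm NEC}h^2\lesssim5.1\times10^{-17}$.

Combining Eqs. (17) and (38), a measurement of the PGWs at a single frequency implies

$$\Gamma\ge1+0.79\left(\sqrt{\frac{\Omega_{\rm PGW}}{\Omega_{\rm NEC}}}-1\right).\tag{39}$$

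No spectral template is needed, and an upper limit on $r$ suffices. Table I applies this to the amplitudes quoted in Ref. [3] for the four benchmarks of Ref. [5]. It also includes an illustrative signal in the pulsar timing array (PTA) band.

| Signal | $\Omega_{\rm PGW}h^2$ | $c_g$ | Required growth |
|---|---|---|---|
| Benchmarks with PBH mass $m\sim10^{-5}$, $10^{-2}$ and $1$–$10\,M_\odot$ | $\sim10^{-14}$ | 0.39 | $\Gamma\gtrsim11$ |
| Benchmark with $m\sim10^{-12}M_\odot$ | $\sim10^{-12}$ | 0.39 | $\Gamma\gtrsim110$ |
| PGWs in the PTA band | $10^{-9}$ | 1 | $\Gamma\gtrsim2\times10^3$ |

*Table I. Minimum NEC violation needed by any expansion history, for $r<0.036$.*

The other three components act as foregrounds for this test. For monochromatic PBHs, the two-body and three-body merger rates [20] adopted in Ref. [5] reduce to

$$R_2\le3.14\times10^6\,f_{\rm PBH}^{53/37}\,\hat m^{-32/37}\,\hat t^{-34/37},\qquad R_3\simeq4.5\times10^5\,f_{\rm PBH}^{473/259}\,\hat m^{-27/37}\,\hat t^{-6/7},\tag{40}$$

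in units of ${\rm Gpc^{-3}\,yr^{-1}}$. Here $f_{\rm PBH}$ is the PBH fraction of dark matter, $\hat m=m/M_\odot$, and $\hat t=t/t_0$ with $t_0=13.8$ Gyr. We have bounded the two-body suppression factor by one.

With $G_N=a(t_0)=1$ and chirp mass $M_c=2^{-1/5}m$, the inspiral background [21] satisfies

$$\Omega_{\rm insp}\le\frac{(\pi f)^{2/3}M_c^{5/3}}{3\rho_c}\int_0^{t_0}(R_2+R_3)\,a^{1/3}\,dt .\tag{41}$$

Since $a\le\hat t^{1/2}$, the two integrals are at most $\frac{222}{55}t_0$ and $\frac{42}{13}t_0$ times the right sides of Eq. (40) at $t_0$. For $m\le M_\odot$, this gives

$$\Omega_{\rm insp}h^2\lesssim2.5\times10^{-8}\,f_{\rm PBH}^{53/37}\,\hat m^{89/111}\left(\frac{f}{0.1\,{\rm Hz}}\right)^{2/3}.\tag{42}$$

For $m\lesssim10^{-11}M_\odot$, the inspiral foreground at $0.1$ Hz is below $5\times10^{-17}$ even if PBHs are all of the dark matter.

For the asteroid-mass benchmark, Eq. (42) gives at most $6\times10^{-18}$. The frequency-integrated ringdown background is $\varepsilon f_{\rm PBH}\Omega_{\rm cdm}h^2a_{\rm form}\lesssim2\times10^{-21}$, using the efficiency $\varepsilon=3\%$ and the formation time $t_{\rm form}=5\times10^{-6}\hat m$ s of Ref. [5]. The SIGWs of this benchmark also lie below its PGWs in the DECIGO and BBO band [3].

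The asteroid-mass benchmark therefore offers a clean test of the NEC. The solar-mass benchmark emphasized in Ref. [5] is less favorable for this purpose. Its SIGW and merger signals are shared by the NEC-preserving partner of Sec. II, and its mergers are a foreground for the PGWs.

## VI. Conclusion

In this work, we have determined how much NEC violation a given primordial GW signal requires. The bound $P_T(k)\le P_1\Phi(\Gamma)$ holds for every expansion history and every wavenumber, and it is optimal for every $\Gamma$. When the NEC holds, no sequence of steps, resonances or interruptions of inflation raises the spectrum above its initial value. When the NEC is violated, a single sudden rise of $H$ is the most efficient history.

The result also separates the roles of the four backgrounds. For Gaussian perturbations, SIGWs, ringdown and mergers characterize the curvature spectrum and the PBHs, while the PGWs test the NEC through Eq. (39). Non-Gaussianity may lift the degeneracy of the first three and is not treated here.

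The test concerns linear vacuum fluctuations that propagate as in general relativity, as they do for the action (2). Sourced tensor modes, excited initial states, a modified tensor action or a stiff post-inflationary era would have to be excluded separately. Under these conditions, a decihertz detection at the level of the asteroid-mass benchmark would show that the Hubble parameter accumulated growth by a factor of at least about one hundred.
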